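\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Reconfiguration is PSPACE-complete at treewidth three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\sloppy

\begin{abstract}
Given two vertex covers of a graph, \textsc{Vertex Cover Reconfiguration} asks
whether single additions and deletions lead from one to the other through
vertex covers of bounded size. This problem, its analogues for feedback vertex
sets and odd cycle transversals, and the three complementary problems are known
to be PSPACE-complete at some unspecified constant treewidth. The best explicit
bound is NP-hardness at treewidth four. We prove that all six problems are
PSPACE-complete on planar graphs of treewidth three. Our reduction uses only
maximum independent sets, so it also covers token sliding and token jumping.
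For maximum independent sets we show that three is the exact threshold, by
giving a polynomial-time algorithm for treewidth two.
\end{abstract}

\section{Introduction}
A {\em reconfiguration problem} takes two solutions of a combinatorial problem
and asks whether small changes, each of which leaves a solution, can turn the
first into the second~\cite{HD05,I11}.

Bounded treewidth does not make such problems tractable. Mouawad, Nishimura,
Raman, and Wrochna~\cite[Section~3]{MNRW14} proved that, for some integer $b$,
the reconfiguration versions of \textsc{Vertex Cover (VC-R)},
\textsc{Feedback Vertex Set (FVS-R)}, \textsc{Odd Cycle Transversal (OCT-R)},
\textsc{Independent Set (IS-R)}, \textsc{Induced Forest (IF-R)}, and
\textsc{Induced Bipartite Subgraph (IBS-R)} are PSPACE-complete on graphs of
treewidth at most $b$. Their constant depends on a Turing machine for a
PSPACE-complete language and is not made explicit. Neither are the constants of
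Wrochna~\cite{W18} for bandwidth and of van der Zanden~\cite{Z15} for planar
graphs. On trees, in contrast, independent sets and vertex covers can be
reconfigured in polynomial time~\cite{D15,KMM12,MNRS18}.

Bousquet et al.~\cite{BDMMP25} proved that sliding the tokens of a
{\em dominating} set is PSPACE-complete at treewidth twelve, and noted that no
explicit bound was known for independent sets or vertex covers. Recently Abbas,
Hamieh, Mouawad, and Slim~\cite{AHMS26} showed that reconfiguring maximum
independent sets is NP-hard at treewidth four. The case of treewidth two was
posed in~\cite{MNRS18} and is conjectured to be polynomial (see~\cite{AHMS26}).

In Section~\ref{sec-hard}, we show that one can take $b=3$ for all six
problems, even on planar graphs and with no bound on the length of the sequence
(Theorem~\ref{th-hard}). This improves on~\cite{AHMS26} in both the width and
the complexity class. Our graph is a tree of gadgets surrounded by one odd
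cycle, whose tokens rotate like a clock and drive a shift register inside the
tree. Because the clock can be turned back, any single cell of the register can
be falsified. We therefore store each bit as a parity that no move can change.

In Section~\ref{sec-two}, we show that two maximum independent sets of a graph
of treewidth two are connected exactly when they have the same immovable
tokens, and that these tokens can be found in polynomial time
(Theorem~\ref{th-two}). This determines the complexity of reconfiguring maximum
independent sets at every treewidth. For smaller independent sets, treewidth
two remains open.

Several ingredients come from earlier work. Abbas et al.~\cite{AHMS26} use the
winding of a token as a clock that schedules tests of literals, and Bousquet et
al.~\cite{BDMMP25} synchronize tapes by a cyclic counter. Our gates and locks
are the triangles and the paths of triangles of~\cite{AHMS26}; the analysis of
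the latter goes back to height functions of $3$-colorings~\cite{CHJ11}. Our
width bound adapts the usual one for Halin graphs (see~\cite{B98}). The
algorithm follows the rigid-token strategy of Demaine et al.~\cite{D15} and
uses a partition due to Boulala and Uhry~\cite{BU79}.

\section{Preliminaries}
Graphs are finite and simple. We write $N(\cdot)$ and $N[\cdot]$ for open and
closed neighborhoods, and $\alpha(G)$ for the size of a maximum independent
set. A {\em tree decomposition} of $G$ is a tree of vertex sets, called
{\em bags}, such that every edge lies in a bag and the bags containing any
given vertex form a non-empty subtree. Its {\em width} is the largest size of a
bag minus one, and the {\em treewidth} of $G$ is the least possible width. We
use two standard facts: taking minors does not increase treewidth, and a graph
of treewidth at most two with more than one vertex has two vertices of degree
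at most two.

An instance of \textsc{VC-R} consists of a graph, two vertex covers, and
integers $k$ and $\ell$ in binary. The question is whether at most $\ell$
additions and deletions of single vertices transform one cover into the other
through vertex covers of size at most $k$. \textsc{FVS-R} and \textsc{OCT-R}
are defined in the same way for sets meeting all cycles and all odd cycles,
respectively. Complementing all sets gives the equivalent problems
\textsc{IS-R}, \textsc{IF-R}, and \textsc{IBS-R}, in which $k$ is a lower
bound. All six are in PSPACE by Savitch's theorem. We always take
$\ell=2^{|V(G)|}$, so that length is unrestricted.

The vertices of an independent set are {\em occupied} by {\em tokens}, and the
other vertices are {\em free}. A {\em jump} moves one token so that the set
stays independent, and a {\em slide} is a jump along an edge.

\begin{definition}
\textsc{MIS-R} asks, for a graph $G$ and two maximum independent sets of $G$,
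whether a sequence of slides transforms one into the other.
\end{definition}

\begin{proposition}\label{prop-rules}
The answer to \textsc{MIS-R} is the same if jumps are allowed, and it equals
the answer to \textsc{IS-R} with $k=\alpha(G)-1$.
\end{proposition}

\begin{proof}
With this $k$, deletions and additions alternate, so they pair up into jumps.
If a token of a maximum independent set $I$ could jump to a different,
non-adjacent vertex $v$, then $I\cup\{v\}$ would be independent.
\qed
\end{proof}

\section{PSPACE-completeness}\label{sec-hard}
We first define an intermediate model that takes care of the graph-theoretic
restrictions. All later gadgets are built inside this model.

\subsection{Clocked trees}
A {\em clocked tree} is a plane tree with the following kinds of nodes. Its
leaves are {\em stations}. Some internal nodes form disjoint adjacent pairs
$u^+,u^-$, each called a {\em wire} $u$; there is at least one wire. Every
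other node is a {\em gate} or a {\em lock}. Such a node has three neighbors,
its {\em terminals}. Each terminal is a station or an end of a wire, and at
least one is a station. A lock also has a {\em length} $K\ge2$, given in unary,
and an ordering $(y_0,y_1,y_2)$ of its terminals.

We place the stations at distinct points of $\R/\Z$ in their counterclockwise
order around the tree. At {\em time} $t\in\R$, a {\em hand} points at
$t\bmod 1$. Times at which it points at a station are excluded, and two times
with no excluded time between them are regarded as equal. A station switches
between free and occupied whenever the hand passes it. Thus it is free on
$(\phi,\phi+1)+2\Z$ for some $\phi$. The position of the station leaves two
choices for this set, and the choice is part of the clocked tree. When we
specify the intervals of a station, we omit ``$+2\Z$''.

A wire $u$ is {\em high} if $u^+$ is occupied and $u^-$ is free, and {\em low}
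if the reverse holds.

\begin{definition}
A {\em configuration} consists of a time, a state (high or low) for each wire,
and a {\em pointer} in $\{0,\dots,K\}$ for each lock of length $K$, such that
\begin{enumerate}
\item no two adjacent nodes are occupied,
\item every gate has a free terminal, and
\item if a lock has pointer $i$, then its terminal $y_{i\bmod 3}$ is free.
\end{enumerate}
A {\em step} leads from one configuration to another by switching one wire,
changing one pointer by $\pm1$, or moving the hand past one station in either
direction.
\end{definition}

Starred lemmas are proved in the appendix.

\begin{lemma}[*]\label{lem-real}
Given a clocked tree of maximum degree at most four and configurations $A$ and
$B$, one can construct in polynomial time an instance of \textsc{MIS-R} whose
graph is planar and has treewidth at most three and maximum degree at most
four. It is a yes-instance if and only if, for some integer $d$, steps lead
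from $A$ to the configuration obtained by adding $2d$ to the time of $B$.
\end{lemma}

\subsection{Belts}
A {\em latch} consists of a wire $u$ and a lock of length $3$ with terminals
$(u^+,p,q)$. Here $p$ and $q$ are stations such that, for some $a<b<a+1$,
\begin{equation}\label{eq-pq}
q \text{ is free on } (a,a+1) \quad\text{and}\quad
p \text{ is free on } (b-1,b).
\end{equation}
Modulo $2$, the latch is {\em open} on $(a,b)$, in its {\em first half} on
$(b,a+1)$, and in its {\em second half} on $(b+1,a+2)$. Its {\em value} is $0$
if the pointer is $0$ or $1$, and $1$ otherwise. A change of value needs both
stations free, and a high wire needs pointer $1$ or $2$. Hence:
\begin{itemize}
\item[(L)] The value changes only while the latch is open. In the first half
the wire is high only if the value is $1$, and in the second half only if the
value is $0$.
\end{itemize}

A {\em belt} is a sequence of latches
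$F_{-M},E_{-M},\dots,F_k,E_k,F_{k+1},\dots,F_M,E_M$. Consecutive latches, with
wires $u$ and $v$, are joined by a {\em link}, which is a gate whose terminals
are $u^-$, $v^-$, and a new station. A link is {\em active} when its station is
occupied; one of its two wires must then be high.

We draw the resulting path from left to right. The stations of the links
$F_kE_k$ go below it. The latches and the stations of the links $E_kF_{k+1}$ go
above it. In one {\em lap}, the hand first passes the upper side in the order
$$\dots,\ F_{k+1},\ \text{link } E_kF_{k+1},\ E_k,\ F_k,\
\text{link } E_{k-1}F_k,\ E_{k-1},\ \dots,$$
meeting $q$ before $p$ in each latch. It then passes the links $F_kE_k$ in
increasing order of $k$. We number the laps consecutively and choose the
intervals of the stations as follows, with lap numbers taken modulo $2$. The
latches $E_k$ and $F_k$ open in lap $k$. The link $F_kE_k$ is active from its
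passage in lap $k-1$ to its passage in lap $k$, and the link $E_kF_{k+1}$ from
its passage in lap $k$ to its passage in lap $k+1$.

A latch of index $k$ {\em holds row} $r\in\Z$ strictly between its openings in
laps $k+2r$ and $k+2r+2$. For a link of either kind, with latches $E$ and $F$,
the order above gives:
\begin{itemize}
\item[(A)] Each interval of activity consists of five non-empty stages, for
some $r$. First, both latches are in the second half of row $r-1$. Second, $E$
is open. Third, $E$ is in the first half of row $r$ and $F$ is in the second
half of row $r-1$. Fourth, $F$ is open. Fifth, both are in the first half of
row $r$.
\end{itemize}

\begin{definition}
A link {\em holds} a row if both of its latches do. It is {\em blank} if its
$E$-latch has value $1$ and its $F$-latch has value $0$. A row is {\em blank}
if an odd number of the links holding it are blank, and {\em marked} otherwise.
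\end{definition}

Since one wire of an active link is high, (L) implies:
\begin{itemize}
\item[(B)] In the first stage, a link is blank if and only if $E$ has value
$1$. In the fifth stage, it is blank if and only if $F$ has value $0$.
\end{itemize}

\begin{lemma}\label{lem-row}
Suppose that every latch holding row $r$ before or after a step satisfies
\textnormal{(L)} while it holds $r$, and is not at an end of the belt. Then the
step does not change whether $r$ is marked.
\end{lemma}

\begin{proof}
A latch keeps its value while it holds $r$, so only a change in the set of
links holding $r$ can matter. By (A), a link holds $r$ from the end of an
opening of its $F$-latch to the start of the next opening of its $E$-latch.
Links therefore enter and leave the set in pairs. Just after an opening of an
$F$-latch, its two links are in the fifth stage. Just before an opening of an
$E$-latch, its two links are in the first stage. In both cases (B) shows that
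both links are blank or neither is. The parity is thus preserved, whichever way
the hand moves.
\qed
\end{proof}

When the hand is on the lower side in lap $k+2r$, the links holding row $r$ are
\begin{equation}\label{eq-three}
F_{k-1}E_{k-1},\qquad E_{k-1}F_k,\qquad F_kE_k .
\end{equation}
As links enter and leave in pairs, a row away from the ends of the belt is
always held by an odd number of links.

A {\em tap} at a latch with wire $u$ is an additional edge of the tree that
leaves $u^-$ on the lower side. The hand is {\em at the tap} when it is between
the two lower stations of the belt that enclose this edge. A high wire at a tap
need not reflect the state of the row. It does so if the hand can go on to
complete a full turn.

\begin{lemma}\label{lem-read}
Let a latch of index $k$ be tapped, and let the latches of indices $k-1$ and
$k$ satisfy \textnormal{(L)}. Consider a sequence of steps that starts with the
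tapped wire high and the hand at the tap in lap $k+2r$, ends with the hand at
the tap in the next lap, and never goes earlier than the first of these visits
or later than the second. Then row $r$ is initially marked if the tapped latch
is $F_k$, and initially blank if it is $E_k$.
\end{lemma}

\begin{proof}
Neither $F_k$ nor $E_k$ opens during the sequence. The tapped latch starts in
its first half, so its value is $1$. We count the blank links
in~(\ref{eq-three}) at the start.

Suppose that $F_k$ is tapped. Its two links are not blank. The sequence reaches
an opening of $E_{k-1}$. Just before it first does so, $E_{k-1}$ has its
initial value and the link $E_{k-1}F_k$ is in the first stage. By (B), this
value is $0$. So none of the three links is blank.

Suppose that $E_k$ is tapped. At the end, the link $F_kE_k$ is in the first
stage, so it is blank by (B), and it was blank at the start. At the start, the
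link $F_{k-1}E_{k-1}$ is in the first stage, so it is blank exactly when
$E_{k-1}$ has value $1$. The same holds for $E_{k-1}F_k$, because $F_k$ has
value $0$. So one or three links are blank.
\qed
\end{proof}

\subsection{Keys, writers, and doors}
Suppose that a lock has terminals $q$ and $p$ that are consecutive stations
satisfying~(\ref{eq-pq}). To {\em insert a key}, we add wires $w,o,z$ and
stations $h,s$, and we
\begin{enumerate}
\item replace the terminal $q$ of the lock by $w^-$,
\item add a gate with terminals $w^+,o^-,q$,
\item add a lock of length $2$ with terminals $(o^+,z^-,h)$, and
\item join $z^+$ to $s$ and, by taps, to one or two belts, called the
{\em inputs}.
\end{enumerate}
We embed the key so that the hand passes $q$, $h$, $s$, the inputs, and $p$, in
this order. Let $a+1<\eta<\tau<b+1$ be the times at which it passes $h$ and
$s$. We let $h$ be free on $(\eta,\eta+1)$ and $s$ on $(\tau-1,\tau)$. If an
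input is tapped at index $k$, we will never modify its latches of indices $k-1$
and $k$.

{\em Round} $r$ of the key is the interval $(a,a+2)+2r$. We align the
numberings so that at time $\eta+2r$ an input tapped at index $k$ is in its lap
$k+2r$. Round $r$ is {\em good} in a configuration if row $r$ is marked on each
input tapped at an $F$-latch and blank on each input tapped at an $E$-latch.
The key is {\em idle} if $o$ and $z$ are low and its own pointer, that of the
lock in item~3, is $0$. It {\em turns} in round $r$ if $w$ is high at a time in
$(b+1,a+2)+2r$.

\begin{lemma}\label{lem-key}
If an initially idle key turns in round $r$, then round $r$ was good in an
earlier configuration, since which the time has stayed in $(\eta,\eta+1)+2r$.
\end{lemma}

\begin{proof}
When the key turns, $q$ and $s$ are occupied. So $o$ is high, $z$ is low, and
the pointer of the key is $2$. Consider the last step that moved this pointer
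from $1$ to $2$. Since then $h$ has been free, so the time has stayed in
$(\eta,\eta+1)+2r$. At that step $z$ was high. Hence all tapped wires were high
and $s$ was free, which places the time in $(\eta,\tau)+2r$. The hand has since
passed all stations of the inputs, and Lemma~\ref{lem-read} applies to each
input.
\qed
\end{proof}

A {\em writer} is a latch $F_k$ of a belt with a key inserted into its lock.
Its round $r$ begins with its opening in lap $k+2r$. A writer satisfies (L)
except in rounds in which its key turns. Indeed, in any other round $w^-$ is
occupied throughout the second half, and $p$ is occupied on $(b,b+1)$ as
before.

A {\em door} is obtained by inserting a key into a lock with terminals
$(p,q,p')$. Here $p$ and $q$ satisfy~(\ref{eq-pq}), and $p'$ is a station that
is free on $(b',b'+1)$, where $b<b'<a+1$. Define the intervals
$$W_{3r}=(b-1,b)+2r,\quad W_{3r+1}=(a,b+1)+2r,\quad W_{3r+2}=(b',b'+1)+2r.$$

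\begin{lemma}\label{lem-door}
If a sequence of steps visits rounds $r$ and $r'$ of a door of length $K$, and
the key of the door does not turn, then $3|r-r'|\le K+3$.
\end{lemma}

\begin{proof}
When the pointer of the door is $i$, the time lies in $W_j$ for a unique
$j\equiv i\pmod 3$. Moving the hand past one station does not change $j$. Two
of the intervals meet only if their indices differ by at most one, so moving
the pointer changes $i$ and $j$ equally. Thus $j-i$ is constant, and $j$ varies
by at most $K$. Finally, $3r\le j\le 3r+3$ in round $r$.
\qed
\end{proof}

\subsection{The reduction}
Gopalan et al.~\cite{GKMP09} proved that it is PSPACE-complete to decide
whether two satisfying assignments of a 3-CNF formula are {\em connected}, that
is, joined by flips of single variables through satisfying assignments.

We may assume that every clause has only positive or only negative literals. To
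see this, discard tautological clauses, replace each literal $\neg x$ by a new
variable $x'$, and add the clause $\neg x\vee\neg x'$. Extend assignments by
$x'=\neg x$. A flip of $x$ is simulated by passing through $x=x'=0$.
Conversely, forgetting the new variables maps satisfying assignments to
satisfying assignments.

Let the formula have variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$.
After adding unused variables we have $1\le m\le n$. Put
$$\rho_i=4i-2,\qquad D=40n,\qquad R=10D(n+1),\qquad M=20R.$$
Each belt will be given a {\em content}, which is a set of even integers. The
clocked tree consists of the following pieces.
\begin{itemize}
\item There is a {\em main belt}, whose lap $t$ is the time interval $(t,t+1)$.
An assignment $\beta$ is represented by the content
$X(\beta)=4\Z\cup\{\rho_i\mid\beta(x_i)=1\}$.
\item For $1\le i\le n$, the latch $F_{10Di}$ of the main belt is made into
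{\em writer} $i$. Its input is a new belt with content $\{\rho_i\}$, tapped at
$F_0$.
\item For $1\le i\le n$ and $1\le j\le m$, there is a {\em door} $(i,j)$ of
length $5D$. Its first input is the main belt, tapped at index $k=10Di+5D+j$.
The tap is at $F_k$ if $C_j$ is positive and at $E_k$ if $C_j$ is negative. Its
second input is a new belt, tapped at $F_0$, with content
$$\{\rho_g\mid x_g\text{ occurs in }C_j\}\cup\{r\in2\Z\mid D\le|r|\le R\}.$$
\end{itemize}
We call the new belts {\em program belts}. The main belt determines the
numbering of the rounds of each key, which in turn determines the numbering of
the laps of its program belt. For a writer or door at index $k$ of the main
belt,
\begin{equation}\label{eq-round}
\text{round } r \text{ is contained in } (k+2r-1,\;k+2r+3).
\end{equation}
The tree has polynomial size and maximum degree four.

A configuration is {\em regular} for given contents if the following hold.
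\begin{itemize}
\item Every key is idle, and its wire $w$ is high exactly when $q$ is free.
\item On a belt with content $X$, an $E$-latch holding row $r$ has value $0$
exactly when $r\in X$, and an $F$-latch holding $r$ has value $1$ exactly when
$r\in X$.
\item The wire of a latch is high exactly when the value is $0$ and $p$ is
free, or the value is $1$ and $q$ is free.
\end{itemize}
These conditions satisfy every link. In the first and fifth stages of (A), its
latches have different values and are in the same half, so one wire is high. An
open latch has a high wire. In the third stage, two low wires would mean that
$X$ contains both $r$ and $r-1$. Since a row is held by an odd number of links,
the marked rows away from the ends of a belt are exactly those of its content.

In a regular configuration, a door with pointer $i$ has {\em offset} $j-i$,
where $j$ is as in the proof of Lemma~\ref{lem-door}. We can run the clock in
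either direction, keeping regularity, contents, and offsets, as long as the
pointers of the doors stay in range. To do so, we give each latch its next
value while it is open. We move the pointer of a door while two of its
terminals are free; the intervals $(b-1,b)$, $(a,a+1)$, $(b',b'+1)$,
$(b+1,b+2)$ overlap consecutively. Just before a station becomes occupied, we
lower the latch wire that depends on it, if any, move the pointer of that latch
to $0$ or $3$, and lower $w$ where required. Just after a station becomes free,
we do the reverse. Each passage switches at most one latch wire, once, so the
links stay satisfied throughout.

Let $\beta$ be a satisfying assignment and consider a door, with content
$X(\beta)$ on the main belt. In the ranges $D\le|r|\le R$ every fourth round is
good, independently of $\beta$. A true literal of the clause gives a good round
between $0$ and $4n$. So consecutive good rounds differ by at most $44n$. At a
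time in $[0,R]$, the {\em standard} offset of the door is $3r-30n$, where $r$
is the last good round for which $\eta+2r$ has passed. With this offset the
pointer lies between $30n$ and $165n$, whereas the length is $200n$. We may
therefore run the clock for three more laps in either direction without
changing any offset. Let $A_\beta$ be a regular configuration for $X(\beta)$
just after time $0$, with standard offsets.

\begin{lemma}\label{lem-complete}
If the satisfying assignments $\beta$ and $\beta'$ are connected, then steps
lead from $A_\beta$ to $A_{\beta'}$.
\end{lemma}

\begin{proof}
We first show how to use a key in a good round $r$. At a time in
$(\eta,\tau)+2r$, the tapped wires are high and $h$ and $s$ are free. Raise
$z$, move the pointer of the key to $2$, lower $z$, and raise $o$ and $w$. Run
the clock until just after $b+1+2r$, leaving the writer or door in question
untouched and keeping everything else regular. Now $p$ and $w^-$ are both free.
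After moving the pointer of the writer or door, we run the clock back and make
the key idle again by the reverse steps.

For a door, $p'$ is free throughout this excursion. So we can move its pointer
to any position congruent to $2$ modulo $3$. Doing this in every good round, we
reach every time in $[0,R]$ with content $X(\beta)$ and standard offsets.

For a writer, both links are inactive throughout the excursion, by (A). So we
can keep its wire low and move its pointer from $3$ to $0$. In round $\rho_i$,
writer $i$ can thus have value $1$ in the first half and value $0$ in the
second, and its wire can be high in both.

It suffices to treat assignments that differ in one variable $x_i$. Go to time
$t=10Di+2\rho_i$ and run the clock forward for three laps. During these laps,
let the latches before writer $i$ in the main belt follow $X(\beta)$, and let
those after it follow $X(\beta')$. Let the wire of the writer be high in both
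halves of row $\rho_i$; on all other rows the two contents agree. Every link is
satisfied. Row $\rho_i$ lies entirely before the writer at time $t$ and
entirely after it at time $t+3$, so we arrive at a regular configuration for
$X(\beta')$. Run the clock back to $t$ with this content.
By~(\ref{eq-round}), every door is now in a round $r$ with $|r|>D+10$, so its
offset is standard for $\beta'$ too. We can therefore return to $A_{\beta'}$.
\qed
\end{proof}

\begin{lemma}\label{lem-sound}
Let $\beta$ and $\beta'$ be satisfying assignments. If steps lead from
$A_\beta$ to $A_{\beta'}$ with its time shifted by $2d$, then $\beta$ and
$\beta'$ are connected.
\end{lemma}

\begin{proof}
Since $3(2D-2)>5D+3$, Lemma~\ref{lem-door} shows that the time cannot cross
$2D-1$ consecutive rounds of a door unless its key turns in one of them.

We claim that the time stays in $(-4R,4R)$. Until it first leaves this
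interval, every round that occurs has $|r|\le3R$, and every lap number has
absolute value at most $6R$. Rows with $|r|\le3R$ are then far from the ends of
their belts. By Lemma~\ref{lem-row}, these rows do not change on program belts.
By Lemma~\ref{lem-key}, no key of a door turns in a round with $|r|>R$. So each
door stays in rounds with $|r|\le R+2D$, and~(\ref{eq-round}) bounds the
absolute value of the time by $3R+4D+3<4R$. This proves the claim.

On the program belt of writer $1$, row $\rho_1$ is still marked at the end. The
shift replaces the content of that belt by $\{\rho_1+d\}$, so $d=0$.

In each configuration, call $x_i$ true if row $\rho_i$ of the main belt is
marked. This assignment starts as $\beta$ and ends as $\beta'$. By
Lemma~\ref{lem-key}, the key of writer $i$ turns only in round $\rho_i$. By
Lemma~\ref{lem-row} and~(\ref{eq-round}), $x_i$ therefore changes only at times
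in $(10Di,10Di+D)$. Divide the sequence of changes into maximal blocks that
concern a single variable. It remains to show that the assignment between two
consecutive blocks satisfies every clause $C_j$.

Let $i$ be the smaller of the indices of the two variables. Between the blocks,
the assignment is constant and the time crosses the interval
$(10Di+D,10Di+10D)$. It thus crosses all rounds $|r|<D$ of door $(i,j)$, so the
key of this door turns in one of them. By Lemma~\ref{lem-key}, that round $r$
was good at some moment between the two blocks. The program belt forces
$r=\rho_g$ for a variable $x_g$ of $C_j$. The tap on the main belt forces $x_g$
to be true if $C_j$ is positive, and false if $C_j$ is negative. Hence $C_j$ is
satisfied.
\qed
\end{proof}

\begin{theorem}\label{th-hard}
\textsc{MIS-R}, \textsc{VC-R}, \textsc{FVS-R}, \textsc{OCT-R}, \textsc{IS-R},
\textsc{IF-R}, and \textsc{IBS-R} are PSPACE-complete on planar graphs of
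treewidth at most three, even when the length of the sequence is unrestricted.
For \textsc{MIS-R}, \textsc{VC-R}, and \textsc{IS-R}, this holds with maximum
degree four.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem-real}, \ref{lem-complete}, and~\ref{lem-sound} give the result
for \textsc{MIS-R}. Proposition~\ref{prop-rules} and complementation give it
for \textsc{IS-R} and \textsc{VC-R}.

For \textsc{FVS-R} and \textsc{OCT-R} we turn edges into triangles, as
in~\cite{MNRW14}. Given an instance of \textsc{VC-R} on $G$, add for each edge
$e$ a vertex $v_e$ adjacent to both ends of $e$. The new graph $G'$ is planar
and has treewidth at most three. Every vertex cover of $G$ meets all cycles of
$G'$. Conversely, a set meeting all triangles of $G'$ becomes a vertex cover of
$G$ when each $v_e$ is replaced by a fixed end of $e$. This replacement does
not increase size, and it maps sets that differ in one vertex to sets that
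differ in at most one. So the instances are equivalent. Complementation gives
\textsc{IF-R} and \textsc{IBS-R}.
\qed
\end{proof}

\section{An algorithm for treewidth two}\label{sec-two}
A token of a maximum independent set is {\em rigid} if no sequence of slides
moves it. To find the rigid tokens, we divide the graph into parts that tokens
cannot leave. The following partition is due to Boulala and Uhry~\cite{BU79}.

\begin{lemma}[*]\label{lem-cover}
Given a graph of treewidth at most two, one can partition its vertices in
polynomial time into single vertices, edges, and odd cycles (possibly with
chords) with the following property. An independent set is maximum if and only
if it has one vertex in each part of the first two kinds and $L$ vertices in
each cycle of length $2L+1$.
\end{lemma}

The {\em positions} of an edge or a chordless odd cycle are its maximum
independent sets, and its {\em moves} are the slides between them. The
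positions of a cycle of length $2L+1$ again form a cycle of length $2L+1$, and
each vertex is occupied in $L$ consecutive positions. A {\em probe} is a single
vertex with two positions, free and occupied, and a move between them.

\begin{definition}
A {\em system} is a graph of treewidth at most two whose vertices are
partitioned into edges, chordless odd cycles, and one probe, together with a
subgraph $\Gamma_P$ of the graph of positions and moves of each part $P$. A
{\em state} chooses a position in each $\Gamma_P$ so that the occupied vertices
are independent. Two states are adjacent if they differ by one move of one
$\Gamma_P$. A component of the graph of states is {\em loose} if every vertex
is free in one of its states.
\end{definition}

\begin{lemma}\label{lem-loose}
A system has at most one loose component. Given a system that has one, we can
decide in polynomial time whether the probe is occupied in some state of that
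component.
\end{lemma}

\begin{proof}
Assume that there is a loose component. We reduce the number of vertices until
only the probe remains, when both claims are trivial. Each reduction replaces
the graph by a minor and maps distinct loose components onto distinct loose
components, keeping the position of the probe.

For an edge part $P$, looseness implies that $\Gamma_P$ has both positions and
the move. On a cycle $P$ of length $2L+1$, a loose component uses at least
$L+1$ consecutive positions, since any $L$ consecutive positions share a
vertex. Only one component of $\Gamma_P$ can be this large, and before each
reduction we discard the others. So $\Gamma_P$ is connected. Call a neighbor of
a vertex {\em external} if it lies in another part.

\smallskip\noindent\textit{Edge parts.}
Suppose that $va$ is a part and $v$ has at most one external neighbor. If it
has none, we delete the part. The position $v$ is always available, so
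components correspond bijectively.

Otherwise let $b$ be that neighbor, and let $Q$ be its part. We delete $v$ and
$a$ and treat each external neighbor $c$ of $a$ as follows. If $c\notin Q$, we
add the edge $bc$. If $c\in Q$, including the case $c=b$, we remove from
$\Gamma_Q$ every position containing $\{b,c\}$ and every move whose two
positions together contain $\{b,c\}$. The new graph is a subgraph of the one
obtained by contracting $v$ and $a$ into $b$.

A choice of positions for the other parts extends to an old state exactly when
it is a new state, and its extensions are adjacent if there are two. A move
between such choices can be made with some fixed position of $va$ exactly when
their union does not contain both $b$ and an external neighbor of $a$. Since
only one part moves, this is exactly when the move is allowed in the new
system. So components again correspond bijectively.

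\smallskip\noindent\textit{Cycle parts.}
Suppose that at most two vertices of a cycle part $P$ have external neighbors.
Choose distinct $x,x'\in P$ that include them. Give each position a type $10$,
$00$, $01$, or $11$, recording whether $x$ and $x'$ are occupied. The types
form intervals in this cyclic order. If $xx'$ is an edge, then type $11$ is
absent and the slide along $xx'$ takes its place.

Assume first that $\Gamma_P$ has no position of type $00$. By looseness, it is
a path from type $10$ to type $01$. We contract $P$ to an edge part $xx'$ with
both positions and the move, mapping types $10$ and $11$ to $x$ and type $01$
to $x'$. Every new state has a non-empty connected preimage. Every new move
lifts: other parts can move while $P$ has type $10$ or $01$, and the move
between $x$ and $x'$ is possible only when all of $\Gamma_P$ is available. So
components correspond bijectively, and looseness is preserved.

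Assume now that $\Gamma_P$ has a position of type $00$. We claim that any two
loose components, possibly equal, use a common position of this type. If a
component has a state in which all external neighbors of $x$ and $x'$ are free,
it uses all of $\Gamma_P$. Otherwise it uses neither type $11$ nor the slide
along $xx'$. Its positions then form an interval of the path of types
$10,00,01$, and by looseness this interval meets type $00$. This proves the
claim unless both components are of the second kind. In that case their
intervals also meet each other, as each has at least $L+1$ positions. Three
pairwise intersecting intervals of a path have a common point, so the claim
follows.

We now delete $P$. In a position of type $00$ it restricts nothing, so each
loose component projects onto a loose component. By the claim, two loose
components with the same projection share a state and are equal.

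\smallskip
Finally, suppose that no reduction applies and the probe is not the only part.
Suppress the vertices of cycle parts that have no external neighbor. Each cycle
keeps at least three vertices, so we obtain a simple minor in which every
vertex except possibly the probe has degree at least three. This is impossible
at treewidth two.
\qed
\end{proof}

\begin{theorem}\label{th-two}
Two maximum independent sets of a graph of treewidth at most two are connected
by slides if and only if they have the same rigid tokens. These tokens can be
found in polynomial time. Hence \textsc{MIS-R} is in \textnormal{P} on graphs
of treewidth at most two.
\end{theorem}

\begin{proof}
Let $I$ be a maximum independent set of $G$. For $Z\subseteq I$, the set
$I\setminus Z$ is a maximum independent set of $G_Z=G-N[Z]$. Slides in $G_Z$
are the slides in $G$ that leave $Z$ in place. We maintain a set $Z$ such that
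$I\setminus Z$ has no rigid token in $G_Z$, starting with $Z=I$.

Partition $G_Z$ by Lemma~\ref{lem-cover}. No part is a single vertex, since its
token would be rigid. Remove the chords of the cycles, and omit from each
$\Gamma_P$ the positions that they forbid. Let $y$ be a vertex with exactly one
neighbor $x$ in $Z$. Adding $y$ as a probe, with its edges to $G_Z$, gives a
system in which $I\setminus Z$ lies in a loose component.
Lemma~\ref{lem-loose} decides whether slides in $G_Z$ can free all neighbors of
$y$ in $G_Z$ at once. If they can, the token on $x$ can then slide to $y$. We
remove $x$ from $Z$, which preserves the invariant, and repeat.

If no $y$ succeeds, no token of $Z$ can be the first of $Z$ to move. So $Z$ is
exactly the set of rigid tokens.

Connected sets have the same rigid tokens. Conversely, suppose that $I$ and $J$
have the same set $Z$ of rigid tokens. Then $I\setminus Z$ and $J\setminus Z$
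lie in loose components of the system formed by $G_Z$ and an isolated probe. By
Lemma~\ref{lem-loose}, these components coincide.
\qed
\end{proof}

\section{Conclusion}
Reconfiguring maximum independent sets is polynomial up to treewidth two and
PSPACE-complete from treewidth three on. Theorem~\ref{th-two} relies on every
token staying in its own part, so it does not settle treewidth two for smaller
independent sets, or for \textsc{VC-R} when $k$ exceeds the minimum size of a
cover by two or more. \textsc{FVS-R} and \textsc{OCT-R} are also open at that
width. Finally, our reduction does not bound the bandwidth, and we leave open
the least bandwidth at which these problems become hard.

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Details omitted from Section~\ref{sec-hard}}
\subsubsection{Proof of Lemma~\ref{lem-real}}
\begin{proof}
We keep the stations, the ends of wires, and the edges among them, and we add
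the following.
\begin{itemize}
\item A gate becomes a triangle whose corners are matched to its terminals.
\item A lock of length $K$ becomes triangles $T_1,\dots,T_K$ with corners
labeled by $\Z/3\Z$. Equally labeled corners of consecutive triangles are
adjacent. Corner $0$ of $T_1$ is deleted, and corner $K+i$ of $T_K$ is joined
to $y_i$.
\item Let $s_1,\dots,s_\mu$ be the stations in the order in which the hand
passes them after the time of $A$. We add a cycle $c_0c_1\dots c_{4\mu+2}$. We
identify $s_i$ with $c_{4i}$ if $s_i$ is free in $A$, and with $c_{4i+1}$
otherwise.
\end{itemize}
The resulting graph $G$ has maximum degree at most four. It is planar, since
the triangles of a lock can be nested and the cycle can be drawn around the
tree.

\smallskip\noindent\textit{Equivalence.}
The vertices are partitioned into the cycle and cliques, namely the wires, the
gate triangles, and the sets $T_j$. Call an independent set {\em full} if it
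has $2\mu+1$ tokens on the cycle and one in each clique. We show below that
every configuration is represented by a full set. It follows that the full sets
are the maximum independent sets, and that each slide stays inside one part.

A placement of $2\mu+1$ tokens on the cycle is determined by the unique edge
with two free ends. A slide moves this edge by two places and switches the two
vertices that it passes. Start with the vertices of odd index occupied and keep
moving the edge forward. The vertices then switch in cyclic order, and all
placements are visited by the time each vertex has switched twice. No two
stations are adjacent, so they switch one at a time. The cycle of placements is
thus divided into arcs that correspond to the times modulo $2$.

In a lock, let $\gamma_j$ be the occupied corner of $T_j$, and let
$\gamma_0=0$. Independence means that
$\gamma_j-\gamma_{j-1}\equiv1+\varepsilon_j\pmod3$ with
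$\varepsilon_j\in\{0,1\}$. Define the pointer as $i=\sum_j\varepsilon_j$. Then
$\gamma_K\equiv K+i$, so the only external constraint is that $y_{i\bmod3}$ be
free. For $j<K$, a slide in $T_j$ is possible exactly when
$\varepsilon_j\ne\varepsilon_{j+1}$, and it exchanges these two values. So all
placements with the same pointer are connected. A slide in $T_K$ flips
$\varepsilon_K$. It changes the pointer by one, and every allowed change of the
pointer can be made in this way after suitable exchanges.

The token of a gate moves freely among the corners whose terminals are free. A
step switches at most one terminal of the gate, so some terminal is free both
before and after it. We can move the token to the corresponding corner first.

Thus the full sets representing a configuration, with time taken modulo $2$,
form a non-empty connected family. Every slide induces a step or no change, and
every step is induced by a slide. Representatives of $A$ and $B$ give the
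required instance.

\smallskip\noindent\textit{Treewidth.}
Let $H$ be the graph on the stations and the ends of wires that has their tree
edges, a triangle on the terminals of each gate and lock, and an edge between
every two cyclically consecutive stations. It suffices to decompose $H$ with
width three. Indeed, each path of the cycle between consecutive stations can
then be attached with bags of size three. Every triple of terminals lies in a
bag. A triangle $x'y'z'$ matched to a triple $x,y,z$ in a bag is attached by
the bags $\{x,y,z,x'\}$, $\{y,z,x',y'\}$, $\{z,x',y',z'\}$, and this can be
repeated along a lock.

Root the clocked tree at an end of a wire, which orders the stations linearly.
Consider an end $v$ of a wire and a non-empty set of consecutive branches below
$v$, with first station $f$ and last station $l$. We show by induction that the
subgraph of $H$ on $v$ and these branches has a decomposition of width at most
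three with a bag containing $\{v,f,l\}$.

If there are several branches, split them into two groups with extreme stations
$f_1,l_1$ and $f_2,l_2$. Join the two decompositions through the bags
$\{v,f_1,l_1,f_2\}$ and $\{v,f_1,f_2,l_2\}$. If there is one branch, consider
the child of $v$ in it.
\begin{itemize}
\item If it is a station, or a gate or lock whose children are both stations,
use the single bag $\{v,f,l\}$.
\item If it is an end $v'$ of a wire, add the bag $\{v,v',f,l\}$ to the
decomposition for $v'$.
\item Otherwise it is a gate or lock whose children are a station and an end
$v'$ of a wire. By symmetry, let the station be $f$. Let $f'$ be the first
station below $v'$. Add the bags $\{v',f,f',l\}$ and $\{v,v',f,l\}$, in this
order, to the decomposition for $v'$.
\end{itemize}
At the root, the bag containing $\{v,f,l\}$ also covers the edge between the
last station and the first.
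\qed
\end{proof}

\subsection{Details omitted from Section~\ref{sec-two}}
\subsubsection{Proof of Lemma~\ref{lem-cover}}
\begin{proof}
Give weight $1$ to single vertices and edges, and weight $L$ to a cycle of
length $2L+1$. No independent set has more vertices in a part than its weight.
So it suffices to find a partition of total weight at most $\alpha(G)$. We do
this recursively. Let $v$ be a vertex of degree at most two.

If $N[v]$ is a clique, we take it as a part and recurse on $G-N[v]$, using
$\alpha(G)\ge\alpha(G-N[v])+1$.

Otherwise $v$ has two non-adjacent neighbors $a$ and $b$. Contract $a,v,b$ to a
vertex $z$, and partition the resulting graph $G'$. An independent set of $G'$
gives a larger one of $G$: replace $z$ by $a$ and $b$ if it contains $z$, and
add $v$ if it does not. So $\alpha(G)\ge\alpha(G')+1$. The part containing $z$
uses at most two edges at $z$. If they can all be realized at one of $a$ and
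$b$, say $a$, we replace $z$ by $a$ and add the part $vb$. If not, the part is
a cycle, and we replace $z$ by the path $a,v,b$. In both cases the weight grows
by one.
\qed
\end{proof}

\end{document}
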